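\documentclass[10pt]{amsart}

\usepackage{amssymb, amsfonts, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\embed}{\hookrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\irn}{\int_{\R^N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\spann}{span}

\begin{document}

\title[Real solutions to the nonlinear Helmholtz equation]{A short existence proof for real solutions to the Helmholtz equation with compactly supported nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}


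\keywords{Helmholtz equation, standing waves, Cerami condition, variational methods}

\begin{abstract}
We give a short proof of the theorem of Ev\'equoz and Weth on the existence and multiplicity of real solutions of
$$
-\Delta u-k^2u=f(x,u),\qquad x\in\R^N,
$$
where $f$ is superlinear, subcritical and compactly supported in $x$. The Cerami condition, which is the main difficulty in the original proof, is reduced to H\"older's inequality by an elementary estimate for $f$. The required properties of the quadratic form come from two choices of test functions, with no spectral analysis of the Dirichlet to Neumann map. The proof covers all dimensions, as well as the radii excluded in the original statement.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-introduction}
Standing waves $\psi(t,x)=e^{-i\omega t}u(x)$ of the nonlinear Klein--Gordon equation
$$
\frac{\partial^2\psi}{\partial t^2}-\Delta\psi+V_0\psi=g(x,|\psi|^2)\psi,\qquad (t,x)\in\R\times\R^N,
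$$
with $k^2:=\omega^2-V_0>0$ correspond to real solutions of the nonlinear Helmholtz equation
\begin{equation}\label{eq:nlh}
-\Delta u-k^2u=f(x,u),\qquad x\in\R^N.
\end{equation}
As $k^2$ lies inside the essential spectrum of $-\Delta$, the usual variational approach in $H^1(\R^N)$ is not available. Ev\'equoz and Weth \cite{EW14} treated nonlinearities with compact support in $x$ by reducing \eqref{eq:nlh} to a variational problem on a ball. Later work on \eqref{eq:nlh} has used dual variational methods \cite{E15,EW15}, ODE techniques \cite{MMP17} and fixed point arguments \cite{CEW21,M19}. These papers concern other hypotheses and other classes of solutions, and we know of no second proof of the main theorem of \cite{EW14}. Our purpose is to give a simpler one.

We first recall the setting. Let $N\ge1$, $k>0$, and put $2^*=2N/(N-2)$ for $N\ge3$, $2^*=\infty$ for $N\le2$. Let $f:\R^N\times\R\to\R$ be continuous and $F(x,u)=\int_0^uf(x,s)\,ds$. We assume that, for some bounded set $\Omega\subset\R^N$ of positive measure,
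\begin{itemize}
\item[$(f_0)$] $f(x,\cdot)\equiv0$ whenever $x\notin\Omega$;
\item[$(f_1)$] $|f(x,u)|\le a(1+|u|^{p-1})$ on $\R^N\times\R$, with constants $a>0$ and $2<p<2^*$;
\item[$(f_2)$] $f(x,u)/u\to0$ as $u\to0$, uniformly in $x$;
\item[$(f_3)$] $F\ge0$, and $\lim_{|u|\to\infty}F(x,u)/u^2=\infty$ at each point $x\in\Omega$;
\item[$(f_4)$] for some $s_0>0$ and all $x\in\Omega$, the quotient $f(x,u)/|u|$ is nondecreasing in $u$ on $(-\infty,-s_0)$ and on $(s_0,\infty)$, and $f(x,-s_0)\le0\le f(x,s_0)$.
\end{itemize}
We write $B_R=\{|x|<R\}$, $S_R=\{|x|=R\}$ and $E_R=\{|x|>R\}$. A function $w\in\cC^\infty(E_R,\C)$ is called \emph{outgoing} if $\Delta w+k^2w=0$ in $E_R$ and
\begin{equation}\label{eq:rad}
w(x)=O(r^{\frac{1-N}{2}}),\qquad \partial_rw(x)-ikw(x)=o(r^{\frac{1-N}{2}})\qquad\text{as }r=|x|\to\infty.
\end{equation}
As in \cite{EW14}, the class $\cR_R$ consists of those $u\in H^1_{loc}(\R^N,\R)$ for which there is an outgoing function $w$, continuous on $\overline{E_R}$, with $u=\Re w$ in $E_R$ and $u=w$ on $S_R$.

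\begin{theorem}\label{thm:1}
Assume $(f_0)$--$(f_4)$, and let $R>0$ be any radius with $\Omega\subset B_R$.\\
(i) There is a nontrivial solution of \eqref{eq:nlh} in $\cR_R$.\\
(ii) If $f$ is odd in $u$, there are solutions $\pm u_n\in\cR_R$, $n\in\N$, of \eqref{eq:nlh} with $\|u_n\|_{H^1(B_R)}\to\infty$.
\end{theorem}

This is \cite[Theorem 1.1]{EW14}, except that a countable set $\cD$ of radii is excluded there. Ev\'equoz and Weth remark that these radii can be handled by a more complicated argument, which they omit. In the proof below they play no special role.

Let us compare the two proofs. We retain from \cite{EW14} the reduction to $H^1(B_R)$, the use of Fatou's lemma and of analytic eigenfunctions, and the appeal to classical minimax theorems. We replace the two long parts.

The first is the boundedness of Cerami sequences. The argument in \cite{EW14}, which builds on \cite{LW11,L12}, splits $f$ into two parts, uses an inequality of Szulkin and Weth \cite{SW09} to compare energies on half-spaces, and then distinguishes cases because $f$ may vanish on part of $B_R$. The same inequality underlies later treatments of indefinite problems under monotonicity assumptions, see e.g. \cite{PKS17,GW26}. We observe instead that $(f_1)$ and $(f_4)$ imply
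\begin{equation}\label{eq:key}
\frac12f(x,u)u-F(x,u)\ \ge\ c\,\Bigl(\frac{|f(x,u)|}{1+|u|}\Bigr)^{\frac{p}{p-2}}-C\qquad\text{for }x\in\Omega,\ u\in\R,
\end{equation}
with constants $c,C>0$. It follows that an unbounded Cerami sequence would produce a nonzero solution of the linear Helmholtz equation in $B_R$ which vanishes on $\Omega$, and this is impossible. Inequalities of the type \eqref{eq:key} appear as a \emph{hypothesis} in the work of Ding and Lee \cite{DL06} and Ding and Szulkin \cite{DS07}, from which we take the idea of combining them with H\"older's inequality. The point here is that this hypothesis holds automatically. In a similar spirit, Ke and Tang \cite{KT18} derive a weaker superlinearity condition from monotonicity in their study of the Dirichlet problem.

The second is the analysis of the Dirichlet to Neumann map on $S_R$, which rests in \cite{EW14} on a series representation and on monotonicity properties of Bessel functions. We only need to know that the quadratic form of the problem is symmetric and is a compact perturbation of a scalar product. Both facts follow directly from the weak form of the equation.

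The variational setting is described in Section~\ref{sec-framework}, and Theorem~\ref{thm:1} is proved in Section~\ref{sec-proof}. For completeness, Section~\ref{sec-extension} contains a proof of the classical solvability of the exterior Dirichlet problem. No result of \cite{EW14} is used. Besides textbook linear theory, we quote only the minimax principle stated as Theorem~\ref{thm:minimax}.

\section{The variational framework}\label{sec-framework}
Fix $R$ with $\Omega\subset B_R$, and let $X=H^1(B_R,\R)$. We also fix a real function $\chi\in\cC_c^\infty(B_{2R})$ with $\chi=1$ on $B_R$. The dot product on $\C^N$ is taken without conjugation. We start from the following classical fact, whose proof is deferred to Section~\ref{sec-extension}.

\begin{lemma}\label{lem:ext}
Each $u\in X$ has an extension $\tilde u\in H^1_{loc}(\R^N,\C)$ such that $\tilde u|_{E_R}$ is outgoing and is a linear function of the trace $u|_{S_R}$. Moreover, $\|\tilde u\|_{H^1(B_{2R})}\le C\|u\|_{H^1(B_R)}$ with $C$ independent of $u$.
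\end{lemma}

For $u,v\in X$ we set
\begin{equation}\label{eq:B}
\cB(u,v)=\Re\irn\bigl(\nabla\tilde u\cdot\nabla\phi-k^2\tilde u\,\phi\bigr)\,dx,
\end{equation}
where $\phi\in H^1(\R^N,\C)$ is any compactly supported extension of $v$. The choice of $\phi$ is irrelevant: the difference of two such extensions vanishes on $B_R$, so it is an admissible test function for the equation $\Delta\tilde u+k^2\tilde u=0$ in $E_R$. We further define a scalar product on $X$ and a linear operator $T:X\to X$ by
$$
\langle u,v\rangle=\Re\irn\nabla(\chi\tilde u)\cdot\nabla(\chi\overline{\tilde v})\,dx,\qquad
\langle Tu,v\rangle=\Re\irn\bigl(|\nabla\chi|^2+k^2\chi^2\bigr)\tilde u\,\overline{\tilde v}\,dx.
$$
By Lemma~\ref{lem:ext} and Poincar\'e's inequality in $B_{2R}$, the induced norm $\|\cdot\|$ is equivalent to that of $H^1(B_R)$. The operator $T$ is symmetric, $\langle Tu,u\rangle>0$ for $u\neq0$, and $T$ is compact because the embedding $H^1(B_{2R})\embed L^2(B_{2R})$ is.

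\begin{lemma}\label{lem:form}
We have $\cB(u,v)=\langle u-Tu,v\rangle$ for all $u,v\in X$.
\end{lemma}

\begin{proof}
Since $u$ is real, $\phi=\chi^2\overline{\tilde u}$ is an extension of $u$. The localization identity
$$
\Re\bigl(\nabla\tilde u\cdot\nabla(\chi^2\overline{\tilde u})\bigr)=|\nabla(\chi\tilde u)|^2-|\nabla\chi|^2|\tilde u|^2
$$
therefore gives the claim for $v=u$. By polarization, it remains to show that $\cB$ is symmetric. Let $\eta\in\cC^\infty(\R,\R)$ equal $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For $\rho>R$, the extensions $\eta(|x|-\rho)\tilde v$ and $\eta(|x|-\rho)\tilde u$ yield
$$
\cB(u,v)-\cB(v,u)=\Re\irn\eta'(|x|-\rho)\bigl[\tilde v\,(\partial_r\tilde u-ik\tilde u)-\tilde u\,(\partial_r\tilde v-ik\tilde v)\bigr]\,dx.
$$
The integrand is $o(\rho^{1-N})$ by \eqref{eq:rad}, and its support has measure $O(\rho^{N-1})$. Letting $\rho\to\infty$ finishes the proof.
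\end{proof}

Let $(e_j)_{j\ge1}$ be an orthonormal basis of $X$ with $Te_j=\mu_je_j$, where $\mu_1\ge\mu_2\ge\dots>0$ and $\mu_j\to0$. We put
$$
Y_0=\{0\},\qquad Y_j=\spann\{e_1,\dots,e_j\},\qquad m=\#\{j\,:\,\mu_j\ge1\}.
$$
If $v\in\cC_c^\infty(B_R)$, then $\tilde v=0$ in $E_R$. Testing $Te_j=\mu_je_j$ with such $v$ shows that $-\mu_j\Delta e_j=k^2e_j$ in $B_R$. Hence the elements of $Y_j$ are real analytic in $B_R$. As $\Omega$ has positive measure, we obtain for every $j$:
\begin{equation}\label{eq:uc}
\text{if $w\in Y_j$ and $w=0$ a.e. in $\Omega$, then $w=0$.}
\end{equation}

The energy functional on $X$ is
$$
\Phi(u)=\frac12\langle u-Tu,u\rangle-\varphi(u),\qquad\text{where}\quad\varphi(u)=\int_\Omega F(x,u)\,dx\ \ge0.
$$
By $(f_1)$, $\varphi$ is of class $\cC^1$ on $L^p(B_R)$, and the embedding $X\embed L^p(B_R)$ is compact. Thus $\Phi\in\cC^1(X,\R)$ with $\nabla\Phi(u)=u-Tu-\nabla\varphi(u)$, and
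\begin{equation}\label{eq:weak}
u_n\weak u\quad\Longrightarrow\quad Tu_n\to Tu,\quad\varphi(u_n)\to\varphi(u),\quad\nabla\varphi(u_n)\to\nabla\varphi(u).
\end{equation}

\begin{lemma}\label{lem:crit}
If $u\in X$ is a critical point of $\Phi$, then its extension $U=\Re\tilde u$ solves \eqref{eq:nlh} and belongs to $\cR_R$.
\end{lemma}

\begin{proof}
Let $\phi\in\cC_c^\infty(\R^N,\R)$. By \eqref{eq:B}, Lemma~\ref{lem:form} and $(f_0)$,
$$
\irn(\nabla U\cdot\nabla\phi-k^2U\phi)\,dx=\cB(u,\phi|_{B_R})=\irn f(x,U)\phi\,dx.
$$
So $U$ is a weak solution. Since $p<2^*$, elliptic regularity gives $U\in W^{2,q}_{loc}(\R^N)$ for all $q<\infty$, and in particular $U$ is continuous. The function $\Im\tilde u$ solves the linear Helmholtz equation in $E_R$ and has zero trace on $S_R$, so it is smooth on $\overline{E_R}$. Hence $w=\tilde u|_{E_R}$ is continuous up to $S_R$ and equals $U$ there.
\end{proof}

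\section{Proof of Theorem 1.1}\label{sec-proof}
We begin with the geometry of $\Phi$. For $j\ge0$ and $\rho>0$, let
$$
\Sigma_{j,\rho}=\{u\in Y_j^\perp\,:\,\|u\|=\rho\}.
$$

\begin{lemma}\label{lem:geom}
\begin{enumerate}
\item[(i)] If $\|u_n\|\to\infty$, $\inf_n\Phi(u_n)>-\infty$ and $u_n/\|u_n\|\weak w$, then $w=0$ a.e. in $\Omega$.
\item[(ii)] For every $j$, the set $\{u\in Y_j\,:\,\Phi(u)>0\}$ is bounded.
\item[(iii)] We have $\Phi\le0$ on $Y_m$, and $\inf_{\Sigma_{m,\rho}}\Phi>0$ for small $\rho>0$.
\item[(iv)] For every $\rho>0$ there is $j$ such that $\Phi\ge\rho^2/4$ on $\Sigma_{j,\rho}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $u_n/\|u_n\|\to w$ a.e. Since $T\ge0$,
$$
\int_\Omega\frac{F(x,u_n)}{\|u_n\|^2}\,dx\le\frac12-\frac{\Phi(u_n)}{\|u_n\|^2}\le\frac12+o(1).
$$
By $(f_3)$, the integrand is nonnegative and tends to $\infty$ at a.e. $x\in\Omega$ with $w(x)\neq0$. By Fatou's lemma, these points form a null set.

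(ii) Otherwise, as $\dim Y_j<\infty$, part (i) would give a unit vector $w\in Y_j$ vanishing a.e. in $\Omega$, contrary to \eqref{eq:uc}.

(iii) The first claim holds because $\mu_j\ge1$ for $j\le m$ and $\varphi\ge0$. By $(f_1)$ and $(f_2)$, for each $\eps>0$ we have $F(x,u)\le\eps u^2+C_\eps|u|^p$, so that $\varphi(u)=o(\|u\|^2)$ as $u\to0$. The second claim follows, since $\mu_{m+1}<1$ and $\Phi(u)\ge\frac12(1-\mu_{m+1})\|u\|^2-\varphi(u)$ on $Y_m^\perp$.

(iv) Otherwise there are $v_j\in\Sigma_{j,\rho}$ with $\Phi(v_j)<\rho^2/4$ for all $j$. But $v_j\weak0$, so $\Phi(v_j)\to\rho^2/2$ by \eqref{eq:weak}.
\end{proof}

We turn to compactness.

\begin{proposition}\label{prop:cerami}
The Cerami condition holds for $\Phi$: if $(\Phi(u_n))_n$ is bounded and $(1+\|u_n\|)\|\nabla\Phi(u_n)\|\to0$, then a subsequence of $(u_n)_n$ converges in $X$.
\end{proposition}

The proof rests on the estimate announced in the introduction. This is the only place where $(f_4)$ enters.

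\begin{lemma}\label{lem:key}
There are constants $c,C>0$ for which \eqref{eq:key} holds.
\end{lemma}

\begin{proof}
By $(f_1)$ there are $M,b>0$ such that $|f(x,s)|\le M$ for $|s|\le s_0$ and $|f(x,s)|\le b|s|^{p-1}$ for $|s|\ge s_0$. In the range $|u|\le s_0$ all terms of \eqref{eq:key} are bounded, so it suffices there to take $C$ large. Since $-f(x,-u)$ also satisfies $(f_1)$ and $(f_4)$, we need only consider $u>s_0$.

Let $x\in\Omega$ and $V=f(x,u)/u$. By $(f_4)$ and the continuity of $f$, we have $V\ge0$ and $f(x,s)\le Vs$ for $s_0\le s\le u$. Thus
$$
f(x,s)\le\min\{Vs,\,bs^{p-1}\}+M\,\mathbf 1_{[0,s_0]}(s)\qquad\text{for }0\le s\le u.
$$
Define $t\ge0$ by $bt^{p-2}=V$. Then $t\le u$, because $V\le bu^{p-2}$. Consequently,
\begin{align*}
\frac12f(x,u)u-F(x,u)&=\int_0^u\bigl(Vs-f(x,s)\bigr)\,ds\ \ge\ \int_0^t\bigl(Vs-bs^{p-1}\bigr)\,ds-Ms_0\\
&=\Bigl(\frac12-\frac1p\Bigr)b^{-\frac{2}{p-2}}\,V^{\frac{p}{p-2}}-Ms_0.
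\end{align*}
As $V\ge|f(x,u)|/(1+|u|)$, this proves \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cerami}]
Since $u_n=\nabla\Phi(u_n)+Tu_n+\nabla\varphi(u_n)$, every weakly convergent subsequence converges strongly by \eqref{eq:weak}. It therefore suffices to show that $(u_n)_n$ is bounded. Suppose that, along a subsequence, $\|u_n\|\to\infty$ and $w_n:=u_n/\|u_n\|\weak w$. By Lemma~\ref{lem:geom}(i), $w=0$ a.e. in $\Omega$, and so $w_n\to0$ in $L^p(\Omega)$. The numbers
$$
\int_\Omega\Bigl(\frac12f(x,u_n)u_n-F(x,u_n)\Bigr)\,dx=\Phi(u_n)-\frac12\langle\nabla\Phi(u_n),u_n\rangle
$$
are bounded. By Lemma~\ref{lem:key}, the functions $V_n=|f(\cdot,u_n)|/(1+|u_n|)$ are therefore bounded in $L^{p/(p-2)}(\Omega)$. The H\"older and Sobolev inequalities now give
\begin{align*}
\frac{\|\nabla\varphi(u_n)\|}{\|u_n\|}&\le\sup_{\|v\|=1}\int_\Omega V_n\bigl(\|u_n\|^{-1}+|w_n|\bigr)|v|\,dx\\
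&\le C\,\|V_n\|_{L^{p/(p-2)}(\Omega)}\bigl(\|u_n\|^{-1}+\|w_n\|_{L^p(\Omega)}\bigr)\to0.
\end{align*}
Hence $w_n-Tw_n=\bigl(\nabla\Phi(u_n)+\nabla\varphi(u_n)\bigr)/\|u_n\|\to0$. Since $Tw_n\to Tw$, it follows that $w_n\to w=Tw$ strongly. So $w$ is a unit vector in $\ker(I-T)\subset Y_m$ which vanishes a.e. in $\Omega$. This contradicts \eqref{eq:uc}.
\end{proof}

The following statement combines special cases of two results of Bartolo, Benci and Fortunato \cite[Theorems 2.3 and 2.4]{BBF83}. They are the versions for the Cerami condition of the linking theorem and of its counterpart for even functionals.

\begin{theorem}\label{thm:minimax}
Let $X$ be a real Hilbert space, and let $\Phi\in\cC^1(X,\R)$ satisfy $\Phi(0)=0$ and the Cerami condition. Let $Y\subset Y'$ be finite-dimensional subspaces with $\dim Y'=\dim Y+1$. Assume that $\{u\in Y'\,:\,\Phi(u)>0\}$ is bounded, and that $\Phi\ge\beta$ on $\{u\in Y^\perp\,:\,\|u\|=\rho\}$ for some $\beta,\rho>0$. If
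$$
\text{(a)}\quad\Phi\le0\text{ on }Y,\qquad\text{or}\qquad\text{(b)}\quad\Phi\text{ is even},
$$
then $\Phi$ has a critical point $u$ with $\Phi(u)\ge\beta$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By Proposition~\ref{prop:cerami}, $\Phi$ satisfies the Cerami condition.

(i) By Lemma~\ref{lem:geom}(ii) and (iii), Theorem~\ref{thm:minimax}(a) applies with $Y=Y_m$ and $Y'=Y_{m+1}$. It gives a critical point $u$ with $\Phi(u)>0$, so $u\ne0$. By Lemma~\ref{lem:crit}, $u$ extends to a solution of \eqref{eq:nlh} in $\cR_R$.

(ii) Now $\Phi$ is even. Given $n\ge1$, choose $j$ as in Lemma~\ref{lem:geom}(iv) for $\rho=n$. By Lemma~\ref{lem:geom}(ii), Theorem~\ref{thm:minimax}(b) applies with $Y=Y_j$ and $Y'=Y_{j+1}$. It gives critical points $\pm u_n$ with
$$
\frac{n^2}{4}\le\Phi(u_n)\le\frac12\|u_n\|^2.
$$
Thus $\|u_n\|_{H^1(B_R)}\to\infty$, and by Lemma~\ref{lem:crit} the functions $\pm u_n$ extend to solutions of \eqref{eq:nlh} in $\cR_R$.
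\end{proof}

\section{Construction of the outgoing extension}\label{sec-extension}
Lemma~\ref{lem:ext} is the existence part of the classical theory of the exterior Dirichlet problem, see e.g. \cite[Chapter 9]{McL00}. The proof below is a variant of the cut-off method of Lax and Phillips, see \cite{P73}. For $N\ge2$ and $\nu=\frac{N-2}{2}$, it uses two standard families of outgoing functions, built from the Hankel functions $H^{(1)}_\mu$ (see again \cite[Chapter 9]{McL00}).
\begin{itemize}
\item[(A)] Let $G(x)=\frac i4\bigl(\frac{k}{2\pi|x|}\bigr)^\nu H^{(1)}_\nu(k|x|)$ be the radiating fundamental solution. If $h\in L^2(\R^N,\C)$ vanishes outside $B_{2R}$, then $G*h$ satisfies $-(\Delta+k^2)(G*h)=h$ and \eqref{eq:rad}. By Young's inequality and interior regularity, $\|G*h\|_{H^2(B_{2R})}\le C\|h\|_{L^2}$.
\item[(B)] If $\cY$ is a spherical harmonic of degree $\ell$, then $r^{-\nu}H^{(1)}_{\nu+\ell}(kr)\cY(x/r)$ is outgoing. Here $H^{(1)}_{\nu+\ell}(kR)\ne0$, since the real and imaginary parts of $H^{(1)}_{\nu+\ell}$ are independent solutions of Bessel's equation. So every spherical harmonic on $S_R$ is the trace of an outgoing function which is smooth on $\overline{E_R}$.
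\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
For $N=1$ we take $\tilde u(x)=u(\pm R)e^{ik(|x|-R)}$ for $\pm x>R$. Let $N\ge2$, $H=H^{1/2}(S_R,\C)$ and $A=B_{2R}\cap E_R$. For $g\in H$, let $z\in H^1(A,\C)$ be the harmonic function with trace $g$ on $S_R$ and $0$ on $S_{2R}$, and set
$$
h=(\Delta+k^2)(\chi z)=2\nabla\chi\cdot\nabla z+(\Delta\chi+k^2\chi)z\in L^2(A,\C).
$$
We extend $\chi z$ by zero to $E_R$ and $h$ by zero to $\R^N$. By (A), the function $W_1g:=\chi z+G*h$ is outgoing, and $W_1$ is linear and bounded from $H$ to $H^1(A,\C)$. The trace of $W_1g$ on $S_R$ is $g+Kg$, where $Kg=(G*h)|_{S_R}$. The $H^2$-estimate in (A) shows that $K:H\to H$ is compact.

The range of $I+K$ is therefore closed and of finite codimension. As the spherical harmonics span a dense subspace of $H$, finitely many of them span a space $Z$ with $H=(I+K)H+Z$. By (B), there is a linear map $W_2$ sending each $\zeta\in Z$ to an outgoing function, smooth on $\overline{E_R}$, with trace $\zeta$. The map
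$$
H\times Z\to H,\qquad(g,\zeta)\mapsto g+Kg+\zeta
$$
is a bounded linear surjection of Hilbert spaces, so it has a bounded linear right inverse $P$. Given $u\in X$, let $(g,\zeta)=P(u|_{S_R})$, and put $\tilde u=u$ in $B_R$ and $\tilde u=W_1g+W_2\zeta$ in $E_R$. The two traces on $S_R$ agree, so $\tilde u\in H^1_{loc}(\R^N,\C)$. The remaining assertions hold because the trace map, $P$, $W_1$ and $W_2$ are linear and bounded.
\end{proof}

\end{document}
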